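# Connes' integration without regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponge and Tian proved that, for a nonintegrable weight $g$ regularly varying of index $-1$, an operator in the weak Lorentz ideal $\mathcal L_g$ is measurable if and only if its normalised eigenvalue sums converge. We characterise measurability for every decreasing nonsummable weight, and on the larger Lorentz ideal $\mathcal M_G$. The criterion is convergence outside an explicit class of thin sets. We also determine which extended limits give traces, represent every positive trace on every principal ideal by an eigenvalue formula, and decide when measurability and strong measurability agree. There are weak Lorentz ideals with Dixmier traces on which every normalised positive trace is a Dixmier trace. Finally, we find the exact condition on $g$ for the Birman–Solomyak perturbation theorem.

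## 1. Introduction

### 1.1. Notation

Operators act on a separable infinite-dimensional Hilbert space. For compact $T$, let $\mu_j(T)$, $j\ge0$, be its singular values. Let $\lambda_j(T)$ be its nonzero eigenvalues, with algebraic multiplicity, in any order of nonincreasing modulus, padded with zeros if necessary.

Fix a sequence $g_0\ge g_1\ge\dots>0$ tending to $0$. Except in Theorems 3 and 5, we assume $\sum g_j=\infty$. The letter $r$ always denotes a positive integer. Put
$$g(t)=g_{\lfloor t\rfloor},\quad G(t)=\int_0^tg,\quad \mu(t,T)=\mu_{\lfloor t\rfloor}(T),\quad \Phi_T(t)=\int_0^t\mu(s,T)\,ds,$$
$$\sigma_N(T)=\sum_{j<N}\lambda_j(T),\qquad a_N(T)=\frac{\sigma_N(T)}{G(N)},\qquad b_r(N)=N g(N/r).$$
The principal ideal generated by $T_g=\operatorname{diag}(g_j)$ and the Lorentz ideal are
$$\mathcal I_g=\{T:\mu(t,T)=O(g(t/r))\text{ for some }r\},\qquad \mathcal M_G=\{T:\|T\|_G:=\sup_t\Phi_T(t)/G(t)<\infty\}.$$
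We call $g$ *doubling* if $g(t)=O(g(2t))$. In that case $\mathcal I_g$ is the weak Lorentz ideal $\mathcal L_g=\{T:\mu_j(T)=O(g_j)\}$.

Throughout, $\mathcal J$ is any two-sided ideal with $\mathcal I_g\subseteq\mathcal J\subseteq\mathcal M_G$. A *trace* is a unitarily invariant linear functional $\varphi$. It is *normalised* if $\varphi(T_g)=1$. It is *fully symmetric* if $\varphi(A)\le\varphi(B)$ whenever $A,B\ge0$ and $\Phi_A\le\Phi_B$.

An *extended limit* is a state $\omega$ on $\ell_\infty$ that vanishes on $c_0$. We call it *admissible for $\mathcal J$* if
$$\operatorname{Tr}_\omega(T)=\omega(a_N(T))\tag{1.1}$$
is additive on the positive operators in $\mathcal J$. Its linear extension is then a *Dixmier trace*. An operator is *measurable with integral $L$* if all Dixmier traces take the value $L$ on it. An operator in $\mathcal I_g$ is *strongly measurable* if all normalised positive traces on $\mathcal I_g$ agree on it.

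### 1.2. Previous results

Suppose $g$ is regularly varying of index $-1$. Ponge and Tian [PT1] proved that every extended limit is admissible for $\mathcal L_g$, and that for $T\in\mathcal L_g$,
$$T\text{ is measurable with integral }L\iff a_N(T)\to L.\tag{1.2}$$
This extends the case $g_j=1/(j+1)$ [LSZ, Po]. They also proved the Birman–Solomyak perturbation theorem for regularly varying weights of negative index.

Their sequel [PT2] keeps the hypothesis of index $-1$. It describes positive traces by Banach limits and strong measurability by almost convergence. It builds on Pietsch's correspondence [Pi] and on [SSUZ, LU].

On $\mathcal M_{1,\infty}$, the equivalence (1.2) holds for positive operators [LSS]; see [LSZ, SS] for other slowly varying $G$. For general operators in $\mathcal M_{1,\infty}$, there are Lidskii-type formulae [SSZ] and a criterion using uniformly convergent logarithmic averages [SUZ]. Wodzicki [W] studied traces obtained as limits of quotients such as $a_N$.

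Kalton, Sedaev and Sukochev [KSS] identified the Dixmier traces on $\mathcal M_G$ with its normalised fully symmetric traces; see also [SZ]. Such traces exist exactly when
$$\liminf_{N\to\infty}G(2N)/G(N)=1\tag{D}$$
(see [DPSS], and [V] for principal ideals).

### 1.3. Results

For $E\subseteq\mathbb N=\{1,2,\dots\}$, let $K(E)=\{k\ge0:E\cap[2^k,2^{k+1})\ne\emptyset\}$. We call $E$ **thin** if
$$\sum_{k\in K(E),\ k\le n}G(2^k)=O(G(2^n)).$$
Finite sets are thin, as are subsets and finite unions of thin sets. For $g_j=1/(j+1)$, thinness means that the sets $E\cap[M,M^2]$ meet a bounded number of dyadic blocks.

A sequence of integers $N_i\to\infty$ is **flat** if $G(sN_i)/G(N_i)\to1$ for every $s>0$.

**Theorem 1 (Dixmier traces).**

(a) An extended limit $\omega$ is admissible for $\mathcal M_G$ if and only if $\omega(1_E)=0$ for every thin set $E$. It is admissible for $\mathcal I_g$ if and only if $\omega(G(N/r)/G(N))=1$ for every $r$.

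(b) If $\omega$ is admissible for $\mathcal J$, then (1.1) holds for every $T\in\mathcal J$ and every eigenvalue sequence.

(c) The Dixmier traces on $\mathcal J$ are exactly its normalised fully symmetric traces, and exactly the restrictions of the Dixmier traces on $\mathcal M_G$. They exist if and only if (D) holds.

Part (c) extends the known result for $\mathcal M_G$. It shows that measurability does not depend on $\mathcal J$.

**Theorem 2 (main theorem).** *Assume (D), and let $T\in\mathcal M_G$.*

(a) $T$ is measurable with integral $L$ if and only if $\{N:|a_N(T)-L|>\varepsilon\}$ is thin for every $\varepsilon>0$.

(b) If $T\in\mathcal I_g$ or $T\ge0$, this is equivalent to $a_{N_i}(T)\to L$ along every flat sequence.

(c) The following are equivalent:

1. $G(2N)/G(N)\to1$;
2. $\sigma_N(A+B)=\sigma_N(A)+\sigma_N(B)+o(G(N))$ for all $A,B\in\mathcal I_g$;
3. every extended limit is admissible for $\mathcal I_g$;
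4. the equivalence (1.2) holds throughout $\mathcal I_g$.

The only hypothesis here is that Dixmier traces exist. By Karamata's theorem, the weights of [PT1] satisfy condition 1 of (c), so their theorem is a special case.

Infinite exceptional sets are needed even for $\mathcal M_{1,\infty}$. Let $N_i=2^{4^i}$ and $h_i=(\log N_i)/N_i$ for $i\ge1$. Let $T=T^*$ have eigenvalues $h_i$ and $-h_i/2$, with multiplicities $N_i$ and $2N_i$. Then $T\in\mathcal M_{1,\infty}$ and every trace vanishes on $T$, but $\limsup a_N(T)\ge1$.

To describe all positive traces, we let both ends of the eigenvalue sum move. A *window* is an integer interval $W=[m,n)$ with $0\le m<n$. Put
$$|W|=G(n)-G(m),\qquad \partial_rW=b_r(m)+b_r(n),\qquad a_W(T)=\frac1{|W|}\sum_{j\in W}\lambda_j(T).$$
The sets $\mathcal F_r=\{W:r\,\partial_rW\le|W|\}$ decrease with $r$.

A **Følner sequence** is a sequence of windows that is eventually in each $\mathcal F_r$. Equivalently, $\partial_rW_i=o(|W_i|)$ for every $r$. For doubling $g$ it suffices to check this for $r=1$. For $g_j=1/(j+1)$ it says that $n_i/(m_i+1)\to\infty$.

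A **Følner mean** is a state $\omega$ on the bounded functions of $W$ such that $\omega(1_{\mathcal F_r})=1$ for all $r$. It can be applied to any function that is bounded on some $\mathcal F_r$.

**Theorem 3 (all positive traces).** *Let $g$ be summable or not.*

(a) The normalised positive traces on $\mathcal I_g$ are exactly the linear extensions of the functionals
$$\varphi_\omega(T)=\omega(a_W(T)),\qquad T=T^*,$$
where $\omega$ is a Følner mean. The formula also holds for normal $T$, and for all $T$ if $g$ is doubling.

(b) Suppose Følner sequences exist, and that $T\in\mathcal I_g$ is normal or $g$ is doubling. Then $T$ is strongly measurable with value $L$ if and only if $a_{W_i}(T)\to L$ along every Følner sequence.

In the remaining case one applies (b) to $\operatorname{Re}T$ and $\operatorname{Im}T$.

Under (D), the relation between the two classes of traces is governed by the number
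$$\kappa(g)=\lim_{r\to\infty}\ \sup_{[m,n)\in\mathcal F_r}\frac{G(m)}{G(n)}\in[0,1].$$

**Theorem 4 (comparison).** *Assume (D).*

(a) Every normalised positive trace on $\mathcal I_g$ is a Dixmier trace if and only if $\kappa(g)=0$.

(b) Measurability and strong measurability agree on $\mathcal I_g$ if and only if $\kappa(g)<1$.

(c) If $G(2N)/G(N)\to1$, then $\kappa(g)=1$. Every value in $[0,1]$ is attained by a doubling weight.

For self-adjoint $T$, write $\lambda_j^+(T)=\mu_j(T_+)$.

**Theorem 5 (stability of Weyl laws).** *Let $g$ be doubling, summable or not. The following are equivalent.*

(i) For every $\eta>0$ there is $K$ such that, for all $j,k\ge0$,
$$g_k>Kg_{j+k}\ \Longrightarrow\ g_j\le(1+\eta)g_{j+k}.$$

(ii) Suppose $T,T_\ell\in\mathcal L_g$ are self-adjoint, the limits $\Lambda_\ell=\lim_j\lambda_j^+(T_\ell)/g_j$ exist, and $\varepsilon_\ell:=\limsup_j\mu_j(T-T_\ell)/g_j\to0$. Then $\lim_j\lambda_j^+(T)/g_j$ and $\lim_\ell\Lambda_\ell$ exist and are equal.

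(iii) Statement (ii) holds for arbitrary operators in $\mathcal L_g$, with $\mu_j$ in place of $\lambda_j^+$.

To my knowledge, the thin-set criteria, Theorem 3 for arbitrary weights, Theorem 4 and the exact condition in Theorem 5 are new.

The proofs use only classical operator theory and complex analysis. Comparing eigenvalue sums through determinants follows Kalton [K]. Finite-rank approximation and dyadic blocks follow Pietsch [Pi]. Step 3 of Section 5 is a case of the commutator argument of [DFWW]. The sufficiency in Theorem 5 adapts the argument of Birman and Solomyak [BS].

## 2. Eigenvalue sums

Let $F_N(T)$ be the sum of the first $N$ terms of a Schmidt series of $T$, and put $\tau_N(T)=\operatorname{Tr}F_N(T)$. Then $\operatorname{rk}F_N(T)\le N$ and $\|T-F_N(T)\|=\mu_N(T)$.

Apply $|\operatorname{Tr}F|\le\operatorname{rk}(F)\|F\|$ to $F=F_N(S+T)-F_N(S)-F_N(T)$. This gives
$$|\tau_N(S+T)-\tau_N(S)-\tau_N(T)|\le3N\big(\mu_N(S)+\mu_N(T)+\mu_N(S+T)\big).\tag{2.1}$$
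If $T=\sum_jx_j|e_j\rangle\langle e_j|$, with $(e_j)$ orthonormal and $x_j\to0$, the same argument gives
$$\Big|\tau_N(T)-\sum_{j<N}x_j\Big|\le4N\sup_{j\ge N}|x_j|.\tag{2.2}$$
In particular, $|\sigma_N(T)-\tau_N(T)|\le4N\mu_N(T)$ for normal $T$.

**Lemma 2.1.** *For compact $T$, $N\ge1$ and $0<p\le1$,*
$$|\sigma_N(T)-\tau_N(T)|\le\Big(2+\frac8p\Big)Na,\qquad\text{where } a=\Big(\frac1N\sum_{j<N}\mu_j(T)^p\Big)^{1/p}.$$

*Proof.* Assume $T\ne0$. Put $F=F_N(T)$ and $B=T-F$, so that $\|B\|\le a$. The function
$$D(z)=\det\big(1-zF(1-zB)^{-1}\big)$$
is analytic for $|z|<1/a$, with $D(0)=1$ and $D'(0)=-\tau_N(T)$. By the Weinstein–Aronszajn formula [Kato, §IV.6], its zeros are the reciprocals of the eigenvalues of $T$ of modulus greater than $a$, counted with algebraic multiplicity.

Let $R=1/(2a)$ and $u(\theta)=\log|D(Re^{i\theta})|$. For $|z|=R$ we have $\|z(1-zB)^{-1}\|\le1/a$. The inequalities $|\det(1+A)|\le\prod(1+\mu_j(A))$ and $\log(1+x)\le x^p/p$ give
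$$u\le\sum_{j<N}\log(1+\mu_j(T)/a)\le N/p.$$
Jensen's formula gives $\int u\ge0$. Hence $\frac1{2\pi}\int_0^{2\pi}|u|\le2N/p$.

Differentiating the Poisson–Jensen formula at $0$ yields
$$D'(0)=\sum_{|z_k|<R}\Big(-\frac1{z_k}+\frac{\bar z_k}{R^2}\Big)+\frac1{\pi R}\int_0^{2\pi}e^{-i\theta}u(\theta)\,d\theta,$$
where the $z_k$ are the zeros of $D$. Therefore
$$\Big|\tau_N(T)-\sum_{|\lambda_j|>2a}\Big(\lambda_j-\frac{4a^2}{\bar\lambda_j}\Big)\Big|\le\frac{8Na}p.$$
Weyl's inequality $\sum_{j<N}|\lambda_j|^p\le Na^p$ gives $|\lambda_{N-1}|\le a$. So only indices $j<N$ occur in the last sum. Each $j<N$ contributes at most $2a$ to the difference between that sum and $\sigma_N(T)$. ∎

Take $p=1/2$. Splitting the integral at $N/r$ and using Cauchy–Schwarz on the first part, we get
$$Na=\frac1N\Big(\int_0^N\sqrt{\mu(t,T)}\,dt\Big)^2\le\frac2r\Phi_T(N)+2N\mu(N/r,T).$$
Together with (2.1), this gives, for all compact $S,T$, all $r$ and all choices of eigenvalue sequences,
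$$|\sigma_N(S+T)-\sigma_N(S)-\sigma_N(T)|\le39\sum_{X=S,\,T,\,S+T}\Big(\frac{\Phi_X(N)}r+N\mu(N/r,X)\Big).\tag{2.3}$$

We will also use two elementary facts.

First, a trace takes equal values on normal operators $A,A'$ with the same nonzero eigenvalues and multiplicities. Indeed, $A'=VAV^*$ for a partial isometry $V$ with $V^*VA=A$.

Second, put $T^{(r)}=\operatorname{diag}(\mu_{\lfloor j/r\rfloor}(T))$. This is a sum of $r$ positive operators, each with the singular values of $T$. So it belongs to every ideal containing $T$, and for every trace $\varphi$ on such an ideal,
$$\varphi(T^{(r)})=r\varphi(|T|),\qquad \Phi_{T^{(r)}}(t)=r\Phi_T(t/r).\tag{2.4}$$

## 3. Thin sets and a separation lemma

Monotonicity of $g$ gives
$$b_r(N)\le2r\big(G(N)-G(N/(2r))\big),\qquad G(rN)-G(N/r)\le r\,b_r(N).\tag{3.1}$$
Thus a sequence of positive integers $N_i$ is flat if and only if $b_r(N_i)=o(G(N_i))$ for every $r$. The latter condition forces $N_i\to\infty$, since $b_1(N)>0$ for $N\ge1$.

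**Lemma 3.1.**

(a) For $T\in\mathcal M_G$, $\varepsilon>0$ and any $r$, the set $\{N:N\mu(N/r,T)>\varepsilon G(N)\}$ is thin.

(b) If $E$ is thin, there is $T\in\mathcal M_G$ with $N\mu_N(T)\ge G(N)$ for all $N\in E$.

(c) If $E$ is thin, there is $r\ge2$ with the following property. For every $N\ge r$, either $G(N/r)\le G(N)/2$, or $[N/r,N]$ contains an integer outside $E$.

*Proof.* (a) Replacing $T$ by $T^{(r)}$, we may take $r=1$. If the set contains some $N\in[2^k,2^{k+1})$, then
$$\varepsilon G(2^k)\le2^{k+1}\mu(2^k,T)\le4\big(\Phi_T(2^k)-\Phi_T(2^{k-1})\big).$$
The sum of the right-hand sides over $k\le n$ is at most $4\|T\|_GG(2^n)$.

(b) Let $T=\operatorname{diag}(x_j)$, where
$$x_j=\sup\{2^{-k}G(2^k):k\in K(E),\ j<2^{k+1}\},\qquad\sup\emptyset=0.$$
The function $G(t)/t$ is nonincreasing and tends to $0$. So $(x_j)$ is a nonincreasing null sequence, and $x_N\ge G(N)/N$ for $N\in E$. Also,
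$$\sum_{j<2^n}x_j\le2\sum_{k\in K(E),\,k<n}G(2^k)+G(2^n)=O(G(2^n)).$$
Since $G(2t)\le2G(t)$, it follows that $T\in\mathcal M_G$.

(c) Let $C>0$ be a constant in the definition of thinness. Take $r=2^q$ with an integer $q\ge2C$. Suppose that $N\ge r$, that $2^n\le N<2^{n+1}$, and that every integer in $[N/r,N]$ lies in $E$. These integers include $2^{n-q+1},\dots,2^n$. Hence $qG(N/r)\le CG(2^n)\le CG(N)$. ∎

**Lemma 3.2.** *Let $\mathcal N$ be a nonempty family of subsets of a set $X$, closed under subsets and finite unions. Let $\Omega$ be the set of states on $\ell_\infty(X)$ that vanish on $1_E$ for all $E\in\mathcal N$. Let $V$ be a real vector space, and let $f:V\to\ell_\infty(X,\mathbb R)$ be a map such that $\omega\circ f$ is linear for every $\omega\in\Omega$. Suppose a linear functional $\varphi$ on $V$ satisfies, for all $v\in V$ and $c\in\mathbb R$,*
$$\{f(v)>c\}\in\mathcal N\ \Longrightarrow\ \varphi(v)\le c.$$
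*Then $\varphi=\omega\circ f$ for some $\omega\in\Omega$.*

*Proof.* Any set outside $\mathcal N$ belongs to an ultrafilter containing the complements of all members of $\mathcal N$. The limit along that ultrafilter lies in $\Omega$. Taking $v=0$ and $c=-1$ shows that $X\notin\mathcal N$, so $\Omega\ne\emptyset$.

The set $\{\omega\circ f:\omega\in\Omega\}$ is convex, and compact for pointwise convergence on $V$. If it omits $\varphi$, separation gives $v$ and $c$ with
$$\sup_{\omega\in\Omega}\omega(f(v))<c<\varphi(v).$$
Then $\{f(v)>c\}\notin\mathcal N$. So some $\omega\in\Omega$ has $\omega(f(v))\ge c$, a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1(a) and (b)

We first show that admissibility for $\mathcal J$ is equivalent to
$$\omega\big(N\mu_N(T)/G(N)\big)=0\qquad\text{for all }T\in\mathcal J.\tag{4.1}$$

Suppose $\omega$ is admissible. By (2.4),
$$\omega\big((\Phi_T(N)-\Phi_T(N/r))/G(N)\big)=0\qquad(T\in\mathcal J).\tag{4.2}$$
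Since $\Phi_T(N)-\Phi_T(N/2)\ge N\mu_N(T)/2$, we obtain (4.1).

Conversely, assume (4.1). The sequences $a_N(T)$ are bounded by $\|T\|_G$, by Weyl's inequality. Divide (2.3) by $G(N)$, apply $\omega$, and use (4.1) for the operators $X^{(r)}$. Letting $r\to\infty$ gives
$$\omega\big(|a_N(S+T)-a_N(S)-a_N(T)|\big)=0\qquad(S,T\in\mathcal J).$$
With $S=0$, this shows that $\omega(a_N(T))$ does not depend on the eigenvalue sequence. In general it shows additivity on all of $\mathcal J$. Homogeneity, positivity, normalisation and unitary invariance are immediate. This proves the equivalence, and also (b).

For $\mathcal M_G$, Lemma 3.1(a) and (b) show that (4.1) holds exactly when $\omega$ vanishes on thin sets.

For $\mathcal I_g$, the condition in (a) is necessary by (4.2) with $T=T_g$. Conversely, it implies $\omega(b_r(N)/G(N))=0$ for all $r$, by (3.1). This gives (4.1). ∎

### Proof of Theorem 1(c)

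Dixmier traces are clearly normalised and fully symmetric, and they restrict to Dixmier traces. Let $\varphi$ be a normalised fully symmetric trace on $\mathcal J$. We show that $\varphi=\operatorname{Tr}_\omega$ for some $\omega$ vanishing on thin sets. By Lemma 3.2, it suffices to prove that
$$T=T^*\in\mathcal J,\quad E=\{N:a_N(T)>c\}\text{ thin}\quad\Longrightarrow\quad\varphi(T)\le c.$$

Take $r$ from Lemma 3.1(c). Let $B=\operatorname{diag}(\mu_j(T)+g_j)\in\mathcal J$, and put
$$\Delta(N)=\Phi_B(N)-\Phi_B(N/r)>0.$$
Let $N\ge r$. If an integer $M\in[N/r,N]$ lies outside $E$, then
$$\sigma_N(T)\le cG(M)+\Phi_T(N)-\Phi_T(M)\le cG(N)+(1+|c|)\Delta(N).$$
Otherwise $G(N)\le2\Delta(N)$, and so
$$\sigma_N(T)-cG(N)\le2(\|T\|_G+|c|)\Delta(N).$$
Only finitely many $N$ are less than $r$. Hence there is $K$ with $\sigma_N(T)\le cG(N)+K\Delta(N)$ for all $N\ge1$.

Every positive eigenvalue omitted from $\sigma_N(T)$ is at most $\mu_N(T)$. Therefore
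$$\Phi_{T_+}(N)-\Phi_{T_-}(N)\le\sigma_N(T)+N\mu_N(T)\le\sigma_N(T)+2\Delta(N).$$
After increasing $K$, we have $K\ge|c|$ and
$$\Phi_{T_+}(N)+K\Phi_B(N/r)\le\Phi_{T_-}(N)+cG(N)+K\Phi_B(N).$$
The two sides are the partial sums of the nonnegative nonincreasing sequences
$$\mu_j(T_+)+\tfrac Kr\mu_j(B^{(r)})\qquad\text{and}\qquad\mu_j(T_-)+K\mu_j(T)+(K+c)g_j.$$
Apply full symmetry to the corresponding diagonal operators. By (2.4),
$$\varphi(T_+)+K\varphi(B)\le\varphi(T_-)+c+K\varphi(B).$$
Thus $\varphi(T)\le c$.

It remains to treat existence. If (D) fails, the ratios $G(2^{k+1})/G(2^k)$ are bounded away from $1$. Then $\mathbb N$ is thin, and there is no Dixmier trace.

If (D) holds, choose $M_i\to\infty$ with $G(2M_i)/G(M_i)\to1$. Concavity gives $G(sM_i)/G(M_i)\to1$ for each $s\ge1$. Choose integers $s_i\to\infty$ so slowly that $G(s_i^2M_i)/G(M_i)\to1$. Then $(s_iM_i)$ is flat. By (a), a free ultrafilter limit along it is admissible for $\mathcal I_g$. As just shown, the resulting trace extends to a Dixmier trace on $\mathcal M_G$. ∎

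### Proof of Theorem 2

Put $E_\varepsilon=\{N:|a_N(T)-L|>\varepsilon\}$.

(a) By Theorem 1, the values of Dixmier traces on $T$ are the numbers $\omega(a_N(T))$, where $\omega$ vanishes on thin sets. If every $E_\varepsilon$ is thin, they all equal $L$. If some $E_\varepsilon$ is not thin, take an ultrafilter containing it and the complements of all thin sets. It gives a value at distance at least $\varepsilon$ from $L$.

(b) Suppose $a_{N_i}(T)\to L$ along every flat sequence, and fix $\varepsilon>0$. Then for some $r$,
$$E_\varepsilon\subseteq\{N:r\,b_r(N)>G(N)\}.$$
Indeed, otherwise one counterexample for each $r$ would form a flat sequence in $E_\varepsilon$. By Lemma 3.1(a) applied to $T_g$, the set $E_\varepsilon$ is thin.

Conversely, let $T$ be measurable with integral $L$, and let $(N_i)$ be flat. If $T\in\mathcal I_g$, every free ultrafilter limit along $(N_i)$ is admissible for $\mathcal I_g$. Hence $a_{N_i}(T)\to L$.

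If $T\ge0$, apply Lemma 3.1(c) to $E_\varepsilon$ at the points $N_i$ and $rN_i$. For large $i$, it gives integers $M_i\in[N_i/r,N_i]$ and $M_i'\in[N_i,rN_i]$ outside $E_\varepsilon$. We have
$$\sigma_{M_i}(T)\le\sigma_{N_i}(T)\le\sigma_{M_i'}(T),\qquad G(M_i)\sim G(N_i)\sim G(M_i').$$
So $\limsup|a_{N_i}(T)-L|\le\varepsilon$.

(c) Condition 1 says that the sequence of all positive integers is flat. It therefore implies 2 by (2.3), and 4 by (b). Clearly 2 implies 3. By Theorem 1(a), condition 3 gives $G(N/2)/G(N)\to1$, which implies 1.

Finally, $\frac12T_g^{(2)}$ is measurable with integral $1$, and $a_N(\frac12T_g^{(2)})=G(N/2)/G(N)$. So 4 implies 1. ∎

**Remark.** Inequality (2.3) and Lemma 3.1(a) show directly that $\{N:|a_N(S+T)-a_N(S)-a_N(T)|>\varepsilon\}$ is thin for $S,T\in\mathcal M_G$. So the limit in Theorem 2(a) is linear on its domain, by an argument that uses no extended limits. This extends to every $\mathcal M_G$ satisfying (D) the spectral construction of the integral that Connes asked for (see [Po, PT1]).

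## 5. Proof of Theorem 3

**Step 1: Følner means give traces.** Call a sequence $e(n)$ a *boundary term* if $|e(n)|\le Cb_r(n)$ for some $C,r$ and all $n\ge0$. For such a sequence, $(e(n)-e(m))/|W|$ tends to $0$ uniformly over $W=[m,n)\in\mathcal F_s$ as $s\to\infty$.

For normal $T\in\mathcal I_g$, the difference $\sigma_n(T)-\tau_n(T)$ is a boundary term, by (2.2). If $g$ is doubling, this holds for every $T\in\mathcal I_g$. Indeed, there is then $\alpha>0$ with $g(t)\le C(n/t)^\alpha g(n)$ for $0<t\le n$, and we apply Lemma 2.1 with $p\alpha\le1/2$.

By (2.1), it follows that $\sigma_n(S+T)-\sigma_n(S)-\sigma_n(T)$ is a boundary term whenever $S,T,S+T\in\mathcal I_g$ are normal. For doubling $g$, normality is not needed.

If $|x_j|\le Cg(j/r)$, then
$$\sum_{j\in W}|x_j|\le Cr\big(G(n/r)-G(m/r)\big)\le Cr\big(|W|+b_r(m)\big).\tag{5.1}$$
So for self-adjoint $T\in\mathcal I_g$, the function $a_W(T)$ is bounded on some $\mathcal F_r$.

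Consequently $\varphi_\omega$ is well defined, independent of the eigenvalue sequence, and real linear on self-adjoint operators. It is positive, normalised and unitarily invariant. Applying the additivity estimate to $\operatorname{Re}T$ and $i\operatorname{Im}T$ proves the formula in the other two cases of (a).

**Step 2: a potential function.** Let $\varphi$ be a normalised positive trace. We apply Lemma 3.2, taking for $\mathcal N$ the sets of windows that are disjoint from some $\mathcal F_r$. It suffices to show that
$$T=T^*\in\mathcal I_g,\quad a_W(T)\le c\text{ on }\mathcal F_r\quad\Longrightarrow\quad\varphi(T)\le c.$$

Put $x_j=\lambda_j(T)-cg_j$ and $X(n)=\sum_{j<n}x_j$. We must show that $\varphi(\operatorname{diag}x)\le0$. After increasing $r$, we may assume $|x_j|\le Cg(j/r)$.

For $W=[m,n)\in\mathcal F_r$, we have $X(n)-X(m)\le0$. For every other window, $|W|<r\,\partial_rW$. So by (5.1), with $K=Cr(r+1)$,
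$$X(n)-X(m)\le K\big(b_r(m)+b_r(n)\big)\qquad(0\le m\le n).$$
Define
$$Z(n)=X(n)-\min_{0\le m\le n}\big(X(m)+Kb_r(m)\big).$$
The preceding inequality gives $Z(n)\le Kb_r(n)$, and the choice $m=n$ gives $Z(n)\ge-Kb_r(n)$. In particular, $Z(0)=0$. The minimum is nonincreasing in $n$, so
$$X(n)-X(m)\le Z(n)-Z(m)\qquad(m\le n).\tag{5.2}$$

**Step 3: dyadic blocks.** Let $t_k=2^k-1$ and $I_k=[t_k,t_{k+1})$. Let $P_k$ be the coordinate projection onto $I_k$, which has rank $2^k$. Let $\bar x$ be the sequence obtained by averaging $x$ over each $I_k$.

We claim that $\varphi(\operatorname{diag}x)=\varphi(\operatorname{diag}\bar x)$. On $I_k$, the sequence $y=x-\bar x$ has sum zero and is bounded in modulus by $M_k=2Cg(t_k/r)$. Order $I_k$ as $j_1,\dots,j_d$ by the following rule. Choose a remaining nonpositive term when the current partial sum is nonnegative, and a remaining positive term otherwise. This is possible because the total is zero.

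The partial sums $u_{j_l}=y_{j_1}+\dots+y_{j_l}$ then have modulus at most $M_k$, and $u_{j_d}=0$. Hence $y=u-u\circ\pi$, where $\pi$ permutes each block cyclically. For $j\in I_k$ we have $t_k\ge j/2$, so $|u_j|\le2Cg(j/(2r))$. Thus $\operatorname{diag}u\in\mathcal I_g$, and unitary invariance gives $\varphi(\operatorname{diag}y)=0$. This proves the claim.

By (5.2), $\operatorname{diag}\bar x\le U-V$, where
$$U=\sum_{k\ge0}2^{-k}Z(t_{k+1})P_k,\qquad V=\sum_{k\ge0}2^{-k-1}Z(t_{k+1})P_{k+1}.$$
The $j$th entry of $U$ has modulus at most $2Kg(j/r)$, so $U\in\mathcal I_g$. The operator $V$ is a sum of two diagonal operators, each with the nonzero eigenvalues of $U/2$. Hence $V\in\mathcal I_g$ and $\varphi(V)=\varphi(U)$. Positivity gives $\varphi(\operatorname{diag}\bar x)\le0$. This proves (a).

**Step 4: proof of (b).** A free ultrafilter limit along a Følner sequence is a Følner mean. So strong measurability with value $L$ implies $a_{W_i}(T)\to L$. Conversely, convergence along all Følner sequences implies $\sup_{W\in\mathcal F_r}|a_W(T)-L|\to0$. Then $\varphi_\omega(T)=L$ for every Følner mean. ∎

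## 6. Proof of Theorem 4

By (3.1), the windows $[0,n_i)$ form a Følner sequence exactly when $(n_i)$ is flat. So Følner sequences exist under (D). Also, the right endpoints of any Følner sequence form a flat sequence, because $|W|\le G(n)$.

Let $T=\operatorname{diag}x$, with $x$ real and $x_j=O(g_j)$, and put $X(N)=\sum_{j<N}x_j$. By (2.2), $\sigma_N(T)=X(N)+O(b_1(N))$. By (4.1) and Step 1 of Section 5, we may therefore replace $\sigma_N(T)$ by $X(N)$ when computing Dixmier traces or limits along Følner sequences.

**(a)** For $W=[m,n)$,
$$a_W(T)=a_n(T)+\frac{G(m)}{|W|}\big(a_n(T)-a_m(T)\big),$$
where the last term is $0$ if $m=0$. If $\kappa=0$, that term tends to $0$ uniformly on $\mathcal F_r$ as $r\to\infty$. Hence $\varphi_\omega=\operatorname{Tr}_{\omega'}$, where $\omega'$ is the image of $\omega$ under $[m,n)\mapsto n$. The state $\omega'$ is an extended limit, because $n\to\infty$ along Følner sequences. By Theorem 3, every normalised positive trace is a Dixmier trace.

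Suppose $\kappa>0$. Choose a Følner sequence $W_i=[m_i,n_i)$, $i\ge1$, with $G(m_i)\ge\delta G(n_i)$ for some $\delta>0$. Passing to a subsequence, assume $G(m_i)\ge2G(n_{i-1})$, where $n_0=0$. Then $W_i'=[n_{i-1},m_i)$ satisfies $|W_i'|\ge\delta|W_i|/2$. Put
$$x_j=-\frac{|W_i|}{|W_i'|}\,g_j\quad(j\in W_i'),\qquad x_j=g_j\quad(j\in W_i).$$
Then $x_j=O(g_j)$ and $X(N)\le0$ for all $N$. So every Dixmier trace is nonpositive on $\operatorname{diag}x$. A free ultrafilter limit along $(W_i)$ gives a normalised positive trace with value $1$ on this operator. That trace is not a Dixmier trace.

**(b)** Suppose $\kappa<1$, and let $T\in\mathcal I_g$ be measurable with integral $L$. Its real and imaginary parts are measurable, so we may assume $T=T^*$. Put $R(N)=\sigma_N(T)-LG(N)$, and let $W_i=[m_i,n_i)$ be a Følner sequence. Theorem 2(b) gives $R(n_i)=o(G(n_i))$.

We also have $R(m_i)=o(G(n_i))$. Along a subsequence where $G(m_i)/G(n_i)\to0$, this follows from $R=O(G)$. Along a subsequence where that ratio is bounded away from $0$, we have $b_r(m_i)=o(G(m_i))$ for every $r$. There $(m_i)$ is flat, and Theorem 2(b) applies again.

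Since $|W_i|\ge(1-\kappa-o(1))G(n_i)$, we get $a_{W_i}(T)\to L$. So $T$ is strongly measurable.

Suppose $\kappa=1$. Choose a Følner sequence with $n_i<m_{i+1}$ and $\sum_i|W_i|/G(m_i)<\infty$. Put $x_j=g_j$ on $\bigcup W_i$, and $x_j=0$ elsewhere. By dominated convergence,
$$0\le\frac{X(N)}{G(N)}\le\sum_{i:\,m_i<N}\frac{|W_i|}{G(N)}\longrightarrow0.$$
So $\operatorname{diag}x$ is measurable with integral $0$. But $a_{W_i}(\operatorname{diag}x)\to1$, so it is not strongly measurable.

**(c)** Suppose $G(2N)/G(N)\to1$, and fix $\varepsilon>0$. Let $n(m)$ be the least $n$ with $G(n)\ge(1+\varepsilon)G(m)$. Then $G(n(m))\sim(1+\varepsilon)G(m)$. Since $b_r=o(G)$ for every $r$, the windows $[m,n(m))$ form a Følner sequence. Thus $\kappa\ge1/(1+\varepsilon)$, and so $\kappa=1$.

Now fix $\theta\in[0,1]$. For $i\ge1$, let $N_i=2^{i^2}$. Let $c_i=\theta^{-i}$ if $\theta>0$, and $c_i=i!$ if $\theta=0$. The sums $C_i=c_1+\dots+c_i$ satisfy $C_{i-1}/C_i\to\theta$. Define
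$$g_j=\sum_i\frac{c_iN_i}{(N_i+j)(N_i+j+1)},\qquad\text{so that}\qquad G(N)=\sum_i\frac{c_iN}{N_i+N}.\tag{6.1}$$
This weight decreases to $0$ and is nonsummable. It is doubling, since $g_j\le4g_{2j+1}$. Put
$$C(N)=\sum_{N_i\le N}c_i,\qquad e(N)=\sum_ic_i\frac{\min(N,N_i)}{N+N_i}.$$
Termwise comparison gives
$$e(N)/4\le Ng_N\le e(N),\qquad|G(N)-C(N)|\le e(N).$$

Along a Følner sequence $W=[m,n)$, we have $e(m)+e(n)=o(|W|)$. So eventually $C(m)<C(n)$, and $G(m)/G(n)=C(m)/C(n)+o(1)$. Hence $\limsup G(m)/G(n)\le\theta$.

For the reverse inequality, let $m_i=2^{i^2-i}$, which lies strictly between $N_{i-1}$ and $N_i$ for $i\ge2$. Since $(c_i)$ is nondecreasing and $c_{i+1}/c_i=O(i)$,
$$e(m_i)\le2^{1-i}C_{i-1}+2^{-i}\sum_{l\ge i}c_l2^{i^2-l^2}=O(i2^{-i}c_i)=o(c_{i-1}).$$
So the windows $[m_i,m_{i+1})$ have weight asymptotic to $c_i$ and form a Følner sequence. They satisfy $G(m_i)/G(m_{i+1})\to\theta$. Hence (D) holds and $\kappa(g)=\theta$. ∎

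**Remark.** For $\theta=1$, we have $e(N)=O(1)$, so $G(2N)/G(N)\to1$ and (1.2) holds on $\mathcal L_g$. However, $e(2^kN_i)\to(1+2^{|k|})^{-1}$ for each $k\in\mathbb Z$. If $g$ were comparable to a regularly varying function of index $\rho$, these limits would be comparable to $2^{k(\rho+1)}$ uniformly in $k\in\mathbb Z$, which is impossible. So even (1.2) holds on ideals not covered by [PT1].

## 7. Proof of Theorem 5

**(i) implies (ii) and (iii).** Fix $\eta>0$ and a corresponding $K\ge1$. Doubling gives $D=\sup_kg_k/g_{k+1}<\infty$. For large $n$, let $k=k(n)$ be the largest index with $g_k>Kg_n$. Then $k<n$, $k\to\infty$ and $g_k\le DKg_n$. Applying (i) with $j=n-k$ and with $j=n$ gives
$$g_{n-k}\le(1+\eta)g_n,\qquad g_n\le(1+\eta)g_{n+k}.$$
In particular, $n-k\to\infty$. Weyl's inequalities give
$$\lambda_n^+(T)\le\lambda_{n-k}^+(T_\ell)+\mu_k(T-T_\ell),\qquad\lambda_{n+k}^+(T_\ell)\le\lambda_n^+(T)+\mu_k(T-T_\ell).$$
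Dividing by $g_n$, we obtain
$$\frac{\Lambda_\ell}{1+\eta}-DK\varepsilon_\ell\le\liminf_n\frac{\lambda_n^+(T)}{g_n}\le\limsup_n\frac{\lambda_n^+(T)}{g_n}\le(1+\eta)\Lambda_\ell+DK\varepsilon_\ell.$$
Take the upper limit in $\ell$ on the left and the lower limit on the right, and then let $\eta\to0$. This proves (ii). The same argument with Ky Fan's inequality proves (iii).

**Each of (ii) and (iii) implies (i).** Suppose (i) fails. Then there are $\eta>0$ and indices $n_i=j_i+k_i$ with
$$g_{j_i}>(1+\eta)g_{n_i},\qquad g_{n_i}/g_{k_i}\to0.\tag{7.1}$$
In particular, $k_i\ge1$ and $n_i\to\infty$. Pass to a subsequence such that $(n_i)$ increases and $g_{n_i}/g_{Q_{i-1}}\to0$, where $Q_i=k_1+\dots+k_i$. Doubling gives $g_{Q_i}\ge c\min(g_{Q_{i-1}},g_{k_i})$ for some $c>0$. Hence $g_{n_i}/g_{Q_i}\to0$.

Let $S=\operatorname{diag}(s_l)$, where
$$s_l=\sup\{\eta g_{n_i}:j_i<l\le n_i\},\qquad\sup\emptyset=0.$$
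At most $Q_{i-1}$ entries exceed $\eta g_{n_i}$. So for $Q_{i-1}\le l<Q_i$, we have $\mu_l(S)/g_l\le\eta g_{n_i}/g_{Q_i}$. Thus $\mu_l(S)=o(g_l)$.

On the other hand, the first $n_i+1$ diagonal entries of $T_g+S$ are at least $(1+\eta)g_{n_i}$. So $\mu_{n_i}(T_g+S)\ge(1+\eta)g_{n_i}$. Both (ii) and (iii) fail for $T_\ell=T_g$ and $T=T_g+S$. ∎

**Remark.** For doubling $g$, the second condition in (7.1) forces $k_i/n_i\to0$. So (i) holds whenever $j\sim n$ implies $g_j\sim g_n$. This includes all regularly varying weights, also those of index $0$, and all the weights (6.1).
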